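\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\let\wto\rightharpoonup
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Chemotaxis compressible Navier--Stokes equations]{A simple proof of global existence for chemotaxis compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The compressible Navier--Stokes equations with a chemotaxis force, coupled to a reaction-diffusion equation for the chemoattractant, are considered in a bounded three-dimensional domain. Huo and J\"ungel proved that global finite energy weak solutions exist for adiabatic exponents $\gamma>8/5$. A simpler proof is given, which covers all $\gamma>3/2$ and Lipschitz domains. The solution is obtained in a single limit from a splitting scheme, each step of which decreases the free energy. The compactness of the density follows from a variance estimate for its truncated square root.
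\end{abstract}

\maketitle

\section{Introduction}

Endothelial cells build networks of blood vessels by moving up the gradient of a growth factor that they secrete themselves. A fluid model for this process goes back to \cite{AGS04,SAGGPB03}. For its viscous version, Huo and J\"ungel \cite[Theorem 1]{HuJu24} proved the existence of global finite energy weak solutions when the adiabatic exponent satisfies $\gamma>8/5$. We give a simpler proof of their theorem, which also works for $\gamma>3/2$.

The unknowns are the cell density $\rho(x,t)$, the velocity $v(x,t)$, and the signal concentration $c(x,t)$. They solve
\begin{align}
  & \pa_t\rho + \diver(\rho v) = 0, \label{1.mass} \\
  & \pa_t(\rho v) + \diver(\rho v\otimes v) + \na p(\rho)
  = \mu\Delta v + (\lambda+\mu)\na\diver v + \rho\na c - \frac{\rho v}{\zeta},
  \label{1.mom} \\
  & \pa_t c = \Delta c - c + \rho \label{1.chem}
\end{align}
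for $t>0$ in a bounded domain $\Omega\subset\R^3$, together with
\begin{align}
  & (\rho,\rho v,c)(\cdot,0) = (\rho^0,m^0,c^0)\quad\mbox{in }\Omega,
  \qquad m^0=\rho^0v^0, \label{1.ic} \\
  & v=0,\quad \na c\cdot\nu=0\quad\mbox{on }\pa\Omega,\ t>0. \label{1.bc}
\end{align}
Here $p(\rho)=\rho^\gamma$, and the constants satisfy $\mu>0$, $3\lambda+2\mu>0$, and $\zeta>0$. In terms of the momentum $m=\rho v$ and $\psi(\rho)=\rho^\gamma/(\gamma-1)$, the free energy found in \cite{HuJu24} and the viscous dissipation read
\begin{align*}
  E(\rho,m,c) &= \int_\Omega\bigg(\psi(\rho)+\frac{|m|^2}{2\rho}
  +\frac12(|\na c|^2+c^2)-\rho c\bigg)dx, \\
  D(v) &= \int_\Omega\big(\mu|\na v|^2+(\lambda+\mu)|\diver v|^2\big)dx.
\end{align*}

The proof in \cite{HuJu24} repeats the construction of \cite{FNP01} for the coupled system, with a Galerkin approximation, an artificial viscosity, and an artificial pressure. The term $\int_\Omega\rho c\,dx$ is controlled by an inequality of Sugiyama, which causes the restriction $\gamma>8/5$. The force $\rho\na c$ is split into four terms, which are estimated by means of the Bogovskii operator and maximal parabolic regularity. The strong convergence of the density is then referred to the general theory. Our proof uses none of these devices and rests on three observations.

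First, the coupled system needs no construction of its own. If $c$ is frozen and mollified, the fluid is driven by a given bounded potential force. The standard existence theorem for the compressible Navier--Stokes equations applies as it stands, and its energy inequality says that the free energy decreases. If $\rho$ is frozen, an implicit Euler step for \eqref{1.chem} decreases the free energy as well, and so does an implicit Euler step for the drag. Alternating the three steps gives global approximate solutions and an energy inequality without error terms.

Second, the chemotaxis terms are easy to bound. Conservation of mass and Sobolev's inequality control $\int_\Omega\rho c\,dx$. The dissipation bounds $\pa_tc$ in $L^2$, so \eqref{1.chem} can be read as an elliptic equation, and $\rho\na c$ is locally integrable. Nothing more is required of the force, because all our test functions are bounded.

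Third, the compactness of the density can be proved directly with the single function $s=\min\{\sqrt\rho,N\}$. Testing \eqref{1.mom} with a localization of $\na\Delta^{-1}s$ gives both the equi-integrability of the pressure and the effective viscous flux identity. This identity bounds the variance of $s$ along the approximating sequence by $CN^{3/2-\gamma}$, and we let $N\to\infty$. We need no $\rho\log\rho$ argument and no separate proof that a weak limit is renormalized.

We write $Q=\Omega\times(0,T)$ and $a=2\gamma/(\gamma+1)$, and $C_w$ denotes continuity in the weak topology.

\begin{definition}[Finite energy weak solution]\label{def.weak}
We call $(\rho,v,c)$ a {\em finite energy weak solution} to \eqref{1.mass}--\eqref{1.bc} on $(0,T)$ if
\begin{itemize}
\item the initial conditions \eqref{1.ic} hold and
\begin{align*}
  & 0\le\rho\in C_w([0,T];L^\gamma(\Omega)),\quad m=\rho v\in C_w([0,T];L^a(\Omega;\R^3)), \\
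  & v\in L^2(0,T;H_0^1(\Omega;\R^3)),\quad
  c\in C_w([0,T];H^1(\Omega))\cap H^1(0,T;L^2(\Omega));
\end{align*}
\item the zero extensions of $\rho$ and $v$ satisfy \eqref{1.mass} and
\begin{equation}\label{1.ren}
  \pa_tb(\rho)+\diver(b(\rho)v)=\big(b(\rho)-\rho b'(\rho)\big)\diver v
\end{equation}
in $\mathcal D'(\R^3\times(0,T))$, for all $b\in C^1([0,\infty))$ that are constant for large arguments;
\item equation \eqref{1.mom} holds in $\mathcal D'(Q)$, and \eqref{1.chem} holds in the weak sense with test functions in $L^2(0,T;H^1(\Omega))$;
\item for all $t\in[0,T]$,
\begin{equation}\label{1.ei}
  E((\rho,m,c)(t))+\int_0^t\bigg(D(v)+\int_\Omega\Big(|\pa_tc|^2
  +\frac1\zeta\rho|v|^2\Big)dx\bigg)d\sigma\le E(\rho^0,m^0,c^0).
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}[Global existence]\label{thm.ex}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $\gamma>3/2$. Let $0\le\rho^0\in L^\gamma(\Omega)$, $\rho^0|v^0|^2\in L^1(\Omega)$, and $c^0\in H^1(\Omega)$. Then there is a triple $(\rho,v,c)$ that is a finite energy weak solution to \eqref{1.mass}--\eqref{1.bc} on $(0,T)$ for every $T>0$.
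\end{theorem}

This contains \cite[Theorem 1]{HuJu24}, which assumes $\gamma>8/5$, $\pa\Omega\in C^2$, and $0\le c^0\in W^{2-2/\gamma,\gamma}_\nu(\Omega)$. For $\gamma\ge2$, the last space is contained in $H^1(\Omega)$. For $\gamma<2$, the condition $c^0\in H^1(\Omega)$ is implicit in that theorem: the regularity $c\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;L^2(\Omega))$ asserted there forces it, and so does the finiteness of the initial energy. The weak--strong uniqueness result of \cite{HuJu24} is a separate statement, which we do not revisit.

Let us place the result and the method in the literature. The first existence theorem for this model, for large $\gamma$, is due to A\"{\i}ssa and Alexandre \cite{AiAl16}. J\"ungel and Philipp \cite{JuPh26} reached $\gamma>4/3$ on the torus for a density-dependent viscosity, which gives control of $\na\sqrt\rho$. Oschmann and Wendt \cite{OsWe26} applied the three-level approximation to a relaxed Korteweg model with a similar coupling, whose energy bounds $\rho$ in $L^2$. Without chemotaxis, existence is due to Lions \cite{Lio98} for $\gamma\ge9/5$ and to Feireisl, Novotn\'y, and Petzeltov\'a \cite{FNP01} for $\gamma>3/2$. Smaller exponents are treated in the recent preprints \cite{HPZ26,LiZh26}, which we do not use.

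Several of our ingredients are borrowed. Operator splitting is a familiar tool for coupled fluid problems (see, e.g., \cite{TrWa20}), and exhaustion by smooth subdomains appears in \cite{FNP02}. Using the mass to bound the interaction energy is standard for degenerate Keller--Segel models \cite{BCL09}. The effective viscous flux identity, the commutator regularity behind Lemma \ref{lem.w}, and the comparison of $\rho$ with weak limits of its fractional powers come from Lions \cite{Lio98}; see also \cite{JiZh01}. Truncating the density and bounding its oscillations by the flux identity is Feireisl's idea \cite{Fei01}. A recent local version of his argument is given in \cite[Section 2]{LiZh26}. Lemma \ref{lem.strong} merges the arguments of Lions and Feireisl into one estimate, which we have not seen in this form.

Theorem \ref{thm.ex} is proved in Section \ref{sec.ex}. The quoted results, none of which involves chemotaxis, are stated in Appendix \ref{sec.aux}.

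\section{Global existence of solutions}\label{sec.ex}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and extend functions by zero when necessary. We set $\kappa=\lambda+2\mu>0$ and
$$
  K(\rho,m)=\int_\Omega\frac{|m|^2}{\rho}dx,\quad\mbox{where}\quad
  \frac{|m|^2}{\rho}=\sup_{\xi\in\R^3}\big(2m\cdot\xi-\rho|\xi|^2\big).
$$
The functional $K$ is convex and weakly lower semicontinuous in $L^1$, and H\"older's inequality gives $\|m\|_a^2\le\|\rho\|_\gamma K(\rho,m)$. Since $\gamma>3/2$, we have $6/5<a<\min\{2,\gamma\}$. We can therefore fix exponents $3<q<\infty$, $r$, and $r^*$ such that
\begin{equation}\label{2.exp}
  \frac1a+\frac16+\frac1q<1,\qquad \frac1r=\frac12+\frac1q,\qquad
  \frac1{r^*}=\frac1r-\frac13=\frac16+\frac1q.
\end{equation}
Then $r^*>a'$, and $W^{1,r}(\Omega)$ embeds compactly into $L^{a'}(\Omega)$. We work with an arbitrary $T\in\N$. By a diagonal argument, all subsequences can be chosen independently of $T$.

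\subsection{Approximate system}

Let $\tau=1/n$ with large $n\in\N$, and let $t_k=k\tau$. We choose smooth domains $\Omega_\tau\subset\Omega$ with $\operatorname{dist}(\Omega_\tau,\pa\Omega)>\tau$ such that each compact subset of $\Omega$ lies in $\Omega_\tau$ for all small $\tau$. Let $J=J_\tau$ be the convolution with a standard even mollifier supported in the ball of radius $\tau$. This operator is symmetric and does not increase $L^p$ norms. For $c\in H^1(\Omega)$, the field $\na Jc=J\na c$ is bounded in $\Omega_\tau$.

We start from $(\rho_0,m_0,c_0)=(\rho^01_{\Omega_\tau},m^01_{\Omega_\tau},c^0)$ and define $(\rho_k,m_k,c_k)$ for $k\ge1$ in three steps.
\begin{enumerate}[(i)]
\item {\em Signal.} By the Lax--Milgram lemma, there is $c_k\in H^1(\Omega)$ such that
\begin{equation}\label{2.c}
  \int_\Omega\Big(\frac{c_k-c_{k-1}}{\tau}\phi+\na c_k\cdot\na\phi+c_k\phi\Big)dx
  =\int_\Omega(J\rho_{k-1})\phi\,dx\quad\mbox{for all }\phi\in H^1(\Omega).
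\end{equation}
\item {\em Fluid.} Let $(\rho_\tau,v_\tau)$ be a solution to the compressible Navier--Stokes equations in $\Omega_\tau\times(t_{k-1},t_k)$ with initial data $(\rho_{k-1},m_{k-1})$ and force $f=\na Jc_k$, as provided by Theorem \ref{thm.fnp}. We denote its density and momentum at time $t_k$ by $(\rho_k,m_k^-)$.
\item {\em Drag.} We set $m_k=m_k^-/(1+\tau/\zeta)$, that is, $m_k-m_k^-=-(\tau/\zeta)m_k$.
\end{enumerate}
By \eqref{a.ei}, $\rho_k\in L^\gamma(\Omega_\tau)$ and $K(\rho_k,m_k)<\infty$, so the iteration never stops.

The momentum $m_\tau=\rho_\tau v_\tau$ is weakly continuous between the nodes, and we put $m_\tau(t_k)=m_k$. For $t\in(t_{k-1},t_k]$, we set
$$
  t^+=t_k,\qquad c_\tau(t)=c_k,\qquad \dot c_\tau(t)=(c_k-c_{k-1})/\tau,
$$
with $0^+=0$ and $c_\tau(0)=c^0$. Since $\rho_\tau\in C([0,T];L^1(\Omega))$, equations \eqref{1.mass} and \eqref{1.ren} hold across the nodes, and $\|\rho_\tau(t)\|_1\le\|\rho^0\|_1$. Using $\Delta=\na\diver-\curl\curl$, we write the momentum equation as
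\begin{align}\label{2.mom}
  \int_Q\Big(&m_\tau\cdot\big(\pa_t\varphi+(v_\tau\cdot\na)\varphi\big)
  +\big(p(\rho_\tau)-\kappa\diver v_\tau\big)\diver\varphi
  -\mu\curl v_\tau\cdot\curl\varphi\Big)dxdt \\
  &=-\int_Q\rho_\tau\na Jc_\tau\cdot\varphi\,dxdt
  +\frac1\zeta\int_Qm_\tau(t^+)\cdot\varphi(t^+)\,dxdt \nonumber
\end{align}
for $\varphi\in C_c^\infty(\Omega_\tau\times(0,T);\R^3)$. The last term is the sum of the jumps produced by (iii).

\subsection{Energy inequality and uniform estimates}

Let $E_\tau$ be the functional $E$ with $\rho c$ replaced by $\rho Jc$. Below, $C$ denotes constants independent of $\tau$.

\begin{lemma}[Energy inequality]\label{lem.ei}
For all $k\in\N$,
\begin{equation}\label{2.ei}
  E_\tau(\rho_k,m_k,c_k)+\int_0^{t_k}\Big(D(v_\tau)+\|\dot c_\tau\|_2^2
  +\frac1\zeta K\big((\rho_\tau,m_\tau)(t^+)\big)\Big)dt\le E_\tau(\rho_0,m_0,c_0),
\end{equation}
and the right-hand side converges to $E(\rho^0,m^0,c^0)$ as $\tau\to0$. Moreover,
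\begin{align}
  & \|\rho_\tau(t)\|_\gamma+K((\rho_\tau,m_\tau)(t))+\|m_\tau(t)\|_a
  +\|c_\tau(t)\|_{H^1(\Omega)}\le C\quad\mbox{for all }t, \label{2.b1} \\
  & \|v_\tau\|_{L^2(0,T;H_0^1(\Omega))}+\|\dot c_\tau\|_{L^2(Q)}\le C, \label{2.b2}
\end{align}
and for every open set $O\Subset\Omega$ and all small $\tau$,
\begin{equation}\label{2.b3}
  \|\na Jc_\tau\|_{L^2(0,T;L^3(O))}+\|\rho_\tau\na Jc_\tau\|_{L^2(0,T;L^1(O))}\le C(O).
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: Decay of the energy.} The choice $\phi=c_k-c_{k-1}$ in \eqref{2.c}, the convexity of $\|\cdot\|_{H^1(\Omega)}^2$, and the symmetry of $J$ give
$$
  E_\tau(\rho_{k-1},m_{k-1},c_k)+\tau^{-1}\|c_k-c_{k-1}\|_2^2
  \le E_\tau(\rho_{k-1},m_{k-1},c_{k-1}).
$$
By the mass equation, the work of the force in (ii) up to time $t$ equals $\int_\Omega(\rho_\tau(t)-\rho_{k-1})Jc_k\,dx$. Thus \eqref{a.ei} becomes
$$
  E_\tau(\rho_\tau(t),m_\tau(t),c_k)+\int_{t_{k-1}}^tD(v_\tau)d\sigma
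  \le E_\tau(\rho_{k-1},m_{k-1},c_k)
$$
for $t_{k-1}\le t\le t_k$, with $m_k^-$ in place of $m_\tau(t)$ if $t=t_k$. Since $K(\rho_k,m_k^-)=(1+\tau/\zeta)^2K(\rho_k,m_k)$, we also have
$$
  E_\tau(\rho_k,m_k,c_k)+\frac\tau\zeta K(\rho_k,m_k)\le E_\tau(\rho_k,m_k^-,c_k).
$$
Summing these three inequalities yields \eqref{2.ei}, as well as $E_\tau((\rho_\tau,m_\tau,c_\tau)(t))\le E_\tau(\rho_0,m_0,c_0)$ for all $t$. The initial energies converge because $\Omega_\tau$ exhausts $\Omega$ and $Jc^0\to c^0$ in $L^3(\Omega)$.

{\em Step 2: Coercivity.} Let $\rho\ge0$ satisfy $\|\rho\|_1\le\|\rho^0\|_1$. By $\|\rho\|_{6/5}^2\le\|\rho\|_1\|\rho\|_{3/2}\le C\|\rho\|_\gamma$ and the inequalities of Sobolev and Young,
\begin{equation}\label{2.coer}
  \int_\Omega\rho Jc\,dx\le\|\rho\|_{6/5}\|c\|_6
  \le\frac14\|c\|_{H^1(\Omega)}^2+C\|\rho\|_\gamma
  \le\frac14\|c\|_{H^1(\Omega)}^2+\frac12\int_\Omega\psi(\rho)dx+C.
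\end{equation}
Together with Step 1 and $D(v)\ge\mu\|\na v\|_2^2$, this proves \eqref{2.b1} and \eqref{2.b2}.

{\em Step 3: The force.} By \eqref{2.c}, $\Delta c_\tau=\dot c_\tau+c_\tau-J\rho_\tau(t^+-\tau)$ is bounded in $L^2(0,T;L^{3/2}(\Omega))$. The interior estimate \eqref{a.int} bounds $\na c_\tau$ in $L^2(0,T;L^3(O'))$, where $O\Subset O'\Subset\Omega$. Now \eqref{2.b3} follows from the properties of $J$ and $\|\rho_\tau(t)\|_{3/2}\le C$.
\end{proof}

\subsection{Weak limits}

Let $\varphi\in C_c^\infty(\Omega;\R^3)$. By \eqref{2.mom} and Lemma \ref{lem.ei}, for small $\tau$, the function $t\mapsto\int_\Omega m_\tau(t)\cdot\varphi\,dx$ has a derivative bounded in $L^2(0,T)$, apart from jumps of size at most $C(\varphi)\tau$ at the nodes. Hence
$$
  \bigg|\int_\Omega\big(m_\tau(t)-m_\tau(t')\big)\cdot\varphi\,dx\bigg|
  \le C(\varphi)\big(|t-t'|+\tau\big)^{1/2}\quad\mbox{for }t,t'\in[0,T].
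$$
The same estimate holds with scalar test functions for $\rho_\tau$, by the mass equation, and for $c_\tau(t)=c^0+\int_0^{t^+}\dot c_\tau\,d\sigma$. We apply the Arzel\`a--Ascoli argument, taking a diagonal sequence over rational times and a countable dense set of test functions. This gives a subsequence and weakly continuous functions $\rho$, $m$, $c$ such that
\begin{equation}\label{2.weak}
  (\rho_\tau,m_\tau,c_\tau)(t_\tau)\wto(\rho,m,c)(t)\quad\mbox{in }
  L^\gamma(\Omega)\times L^a(\Omega)\times H^1(\Omega)\quad\mbox{whenever }t_\tau\to t.
\end{equation}
In particular, \eqref{1.ic} holds. We may also assume that $v_\tau\wto v$ in $L^2(0,T;H_0^1(\Omega))$ and $\dot c_\tau\wto\pa_tc$ in $L^2(Q)$.

Lemma \ref{lem.prod}, applied to $\rho_\tau v_\tau$ and $m_\tau\otimes v_\tau$, shows that $m=\rho v$ and
\begin{equation}\label{2.conv}
  m_\tau\otimes v_\tau\wto m\otimes v\quad\mbox{in }L^2(0,T;L^{q'}(\Omega)).
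\end{equation}
Here we used that $m_\tau\otimes v_\tau$ is bounded in this space, by \eqref{2.exp}.

\subsection{Strong convergence of the density}

For $N\in\N$, we define
$$
  s_\tau=\min\{\sqrt{\rho_\tau},N\},\qquad \chi_\tau=1_{\{\rho_\tau\ge N^2\}},\qquad
  w_\tau=\na\Delta^{-1}s_\tau,\qquad z_\tau=\pa_tw_\tau+(v_\tau\cdot\na)w_\tau,
$$
where $\Delta^{-1}$ is the Newtonian potential in $\R^3$. All constants $C$ are independent of $N$ as well. We have
\begin{equation}\label{2.s}
  \pa_ts_\tau+\diver(s_\tau v_\tau)=g_\tau:=\tfrac12(s_\tau+N\chi_\tau)\diver v_\tau
  \quad\mbox{in }\mathcal D'(\R^3\times(0,T)).
\end{equation}
Indeed, let $b(\rho)=\min\{\sqrt\rho,N\}$, and apply \eqref{1.ren} to $b_\eps(\rho)=\eps^{-1}\int_\rho^{\rho+\eps}b(y)dy$. By concavity, $0\le\rho b_\eps'(\rho)\le N$. As $\eps\to0$, we have $b_\eps\to b$ and $\rho b_\eps'(\rho)\to\frac12\sqrt\rho\,1_{\{\rho<N^2\}}$ pointwise, so dominated convergence gives \eqref{2.s}.

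The next lemma shows that the material derivative $z_\tau$ has one more spatial derivative than its two summands suggest.

\begin{lemma}[The test function]\label{lem.w}
We have
$$
  \|w_\tau\|_{L^\infty(0,T;W^{1,q}(\Omega))}+\|\pa_tw_\tau\|_{L^2(0,T;L^{r^*}(\Omega))}
  +\|z_\tau\|_{L^2(0,T;W^{1,r}(\Omega))}\le CN^{1-2/q}.
$$
\end{lemma}

\begin{proof}
Since $s_\tau^q\le N^{q-2}\rho_\tau$, we have $\|s_\tau(t)\|_q\le CN^{1-2/q}$, and \eqref{a.cz} gives the first bound. By \eqref{2.s}, $\pa_tw_\tau=\na\Delta^{-1}(g_\tau-\diver(s_\tau v_\tau))$, where $|g_\tau|\le s_\tau|\diver v_\tau|$. Therefore \eqref{a.cz} and H\"older's inequality yield, for a.e.\ $t$,
$$
  \|\pa_tw_\tau\|_{L^{r^*}(\R^3)}+\|z_\tau\|_{L^{r^*}(\R^3)}
  \le C\|s_\tau\|_q\big(\|\na v_\tau\|_2+\|v_\tau\|_6\big).
$$
Dropping the index $\tau$, we have in the sense of distributions
$$
  \pa_iz_j=A_{ij}+\pa_iv\cdot\na w_j-\pa_iw_j\diver v,\qquad
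  A_{ij}=\pa_t\pa_iw_j+\diver(v\,\pa_iw_j).
$$
This is the product rule for smooth fields, and it extends by density to $v\in L^2(0,T;H^1)$ and $w\in L^2(0,T;W^{1,q}_{\rm loc})$. The matrix $A$ is symmetric because $w$ is a gradient, and its trace is $g$ by \eqref{2.s}. Consequently, $|\diver z|+|\curl z|\le C|\na v||\na w|$. We infer from \eqref{a.cz} and \eqref{a.dc} that $\|\na z_\tau\|_{L^r(\R^3)}\le C\|s_\tau\|_q\|\na v_\tau\|_2$. The lemma follows from \eqref{2.b2}.
\end{proof}

The embedding $W^{1,q}(\Omega)\hookrightarrow C(\overline\Omega)$ is compact. By Lemma \ref{lem.w} and the Aubin--Lions lemma \cite[Corollary 4]{Sim87}, we may assume that, for each $N$,
$$
  w_\tau\to w\quad\mbox{uniformly in }\overline Q,\qquad g_\tau\wto g\quad\mbox{in }L^2(Q).
$$
Then $\na w_\tau(t)\wto\na w(t)$ and $s_\tau(t)\wto s(t):=\diver w(t)$ in $L^q(\Omega)$ for every $t$. The function $s$ is weakly continuous in time, and $0\le s\le N$. Lemma \ref{lem.prod} identifies the limits of $s_\tau v_\tau$ and $(v_\tau\cdot\na)w_\tau$, so that
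\begin{align}
  & \pa_ts+\diver(sv)=g\quad\mbox{in }\mathcal D'(\R^3\times(0,T)), \label{2.slim} \\
  & z_\tau\wto z:=\pa_tw+(v\cdot\na)w\quad\mbox{in }L^2(0,T;W^{1,r}(\Omega)). \label{2.z}
\end{align}

\begin{lemma}[Effective viscous flux]\label{lem.flux}
Let $0\le\phi\in C_c^\infty(Q)$. There is $\tau_0(\phi)>0$ such that
\begin{align}
  & \int_Q\phi\,p(\rho_\tau)\chi_\tau\,dxdt\le C(\phi)N^{-2/q}
  \quad\mbox{for }\tau<\tau_0(\phi), \label{2.equi} \\
  & \lim_{\tau\to0}\int_Q\phi\big(p(\rho_\tau)-\kappa\diver v_\tau\big)(s_\tau-s)\,dxdt=0.
  \label{2.flux}
\end{align}
\end{lemma}

\begin{proof}
Let $W$ be a smooth field with $\curl W=0$, and take $\varphi=\phi W$ in \eqref{2.mom}. Since $\curl\varphi=\na\phi\times W$, Lemma \ref{lem.ei} bounds all terms without derivatives of $W$, including the whole right-hand side, by $C(\phi)\sup|W|$. Thus, for $\tau<\tau_0(\phi)$,
\begin{equation}\label{2.key}
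  \bigg|\int_Q\phi\Big(\big(p(\rho_\tau)-\kappa\diver v_\tau\big)\diver W
  +m_\tau\cdot\big(\pa_tW+(v_\tau\cdot\na)W\big)\Big)dxdt\bigg|
  \le C(\phi)\|W\|_{L^\infty(Q)}.
\end{equation}
This inequality extends to $W=w_\tau$ and $W=w_\tau-w$ by mollifying $W$ in $(x,t)$. Indeed, on the support of $\phi$, the divergences converge boundedly and a.e., the time derivatives converge in $L^2_tL^{r^*}_x$, and the gradients converge in $L^2_tL^q_x$. By \eqref{2.exp}, this suffices to pass to the limit.

For $W=w_\tau$, Lemmas \ref{lem.ei} and \ref{lem.w} give $\int_Q\phi\,p(\rho_\tau)s_\tau\,dxdt\le C(\phi)N^{1-2/q}$. Since $s_\tau\ge N\chi_\tau$, this proves \eqref{2.equi}.

For $W=w_\tau-w$, the right-hand side of \eqref{2.key} tends to zero, and $\diver W=s_\tau-s$. The term containing $m_\tau$ equals
$$
  \int_Q\phi\,m_\tau\cdot z_\tau\,dxdt
  -\int_Q\phi\,m_\tau\cdot\big(\pa_tw+(v_\tau\cdot\na)w\big)dxdt.
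$$
Both integrals converge to $\int_Q\phi\,m\cdot z\,dxdt$, the first by \eqref{2.z} and Lemma \ref{lem.prod}, and the second by \eqref{2.weak} and \eqref{2.conv}. This proves \eqref{2.flux}.
\end{proof}

\begin{lemma}[Strong convergence]\label{lem.strong}
Along a subsequence, $\rho_\tau(t)\to\rho(t)$ in $L^1(\Omega)$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
{\em Step 1: Oscillations at the truncation level.} We may assume that, for each $N$,
$$
  (s_\tau-s)\diver v_\tau\wto d,\qquad \chi_\tau(N-s)^2\wto e\qquad\mbox{in }L^2(Q).
$$
The pointwise inequality
$$
  \big(p(\rho_\tau)-s^{2\gamma}\big)(s_\tau-s)\ge N^{2\gamma-1}\chi_\tau(N-s)^2
$$
holds in $Q$. Indeed, where $\chi_\tau=0$, we have $p(\rho_\tau)=s_\tau^{2\gamma}$ and the left-hand side is nonnegative. Where $\chi_\tau=1$, we have $s_\tau=N$, $p(\rho_\tau)\ge N^{2\gamma}$, and $s^{2\gamma}\le N^{2\gamma-1}s$. We multiply by $\phi\ge0$ and integrate. Since $s^{2\gamma}(s_\tau-s)\wto0$, we deduce from \eqref{2.flux} that
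$$
  \kappa d\ge N^{2\gamma-1}e\ge0\quad\mbox{a.e.\ in }Q.
$$
On the other hand, $\|s(t)\|_2^2$ and $\|s_\tau(t)\|_2^2$ are at most $\|\rho^0\|_1$, so $\int_Qd\,dxdt\le C$ by \eqref{2.b2}. Hence
\begin{equation}\label{2.top}
  \lim_{\tau\to0}\|\chi_\tau(N-s)\|_{L^2(Q)}^2=\int_Qe\,dxdt\le CN^{1-2\gamma}.
\end{equation}

{\em Step 2: The variance of $s_\tau$.} We apply Lemma \ref{lem.dl} to \eqref{2.s} and \eqref{2.slim}. Using $s_\tau\chi_\tau=N\chi_\tau$, $g_\tau\wto g$, and $\diver v_\tau\wto\diver v$, we find that
\begin{align*}
  \|s_\tau(t)\|_2^2-\|s_\tau(0)\|_2^2
  &=\int_0^t\int_\Omega N^2\chi_\tau\diver v_\tau\,dxd\sigma, \\
  \|s(t)\|_2^2-\|s(0)\|_2^2
  &=\lim_{\tau\to0}\int_0^t\int_\Omega\big(s(s_\tau-s)+Ns\chi_\tau\big)\diver v_\tau\,dxd\sigma.
\end{align*}
We subtract these identities. Since $s_\tau(0)\to s(0)$ strongly and $s_\tau(t)\wto s(t)$ weakly in $L^2(\Omega)$,
\begin{align*}
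  \limsup_{\tau\to0}\|s_\tau(t)-s(t)\|_2^2
  &=-\int_0^t\int_\Omega s\,d\;dxd\sigma
  +N\limsup_{\tau\to0}\int_0^t\int_\Omega\chi_\tau(N-s)\diver v_\tau\,dxd\sigma \\
  &\le CN\cdot N^{1/2-\gamma}=CN^{3/2-\gamma},
\end{align*}
where we used $sd\ge0$, the Cauchy--Schwarz inequality, and \eqref{2.top}.

{\em Step 3: Limit $N\to\infty$.} By \eqref{2.b1},
$$
  \|\sqrt{\rho_\tau(t)}-s_\tau(t)\|_2^2\le\int_\Omega(\rho_\tau\chi_\tau)(t)dx\le CN^{2-2\gamma}.
$$
Therefore, for every $N$,
$$
  \limsup_{\tau,\tau'\to0}\|\sqrt{\rho_\tau(t)}-\sqrt{\rho_{\tau'}(t)}\|_2^2
  \le C\big(N^{3/2-\gamma}+N^{2-2\gamma}\big).
$$
As $\gamma>3/2$, the sequence $\sqrt{\rho_\tau(t)}$ is Cauchy in $L^2(\Omega)$. Thus $\rho_\tau(t)$ converges in $L^1(\Omega)$, and its limit is $\rho(t)$ by \eqref{2.weak}.
\end{proof}

\subsection{Limit $\tau\to0$ in the equations}

We can now finish the proof of Theorem \ref{thm.ex}. The regularity and the initial conditions have already been obtained. By Lemma \ref{lem.strong}, \eqref{2.b1}, and interpolation, $\rho_\tau\to\rho$ in $L^2(0,T;L^{3/2}(\Omega))$ and, along a subsequence, a.e.\ in $Q$.

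{\em Mass equation.} Equation \eqref{1.mass} follows from \eqref{2.weak} and $m=\rho v$. In \eqref{1.ren}, the functions $b(\rho_\tau)$ and $\rho_\tau b'(\rho_\tau)$ converge boundedly and a.e., while $v_\tau$ and $\diver v_\tau$ converge weakly in $L^2$. Hence \eqref{1.ren} holds in the limit.

{\em Momentum equation.} By \eqref{2.equi}, $p(\rho_\tau)$ is equi-integrable on compact subsets of $Q$, so $p(\rho_\tau)\to p(\rho)$ in $L^1_{\rm loc}(Q)$ by Vitali's theorem. By \eqref{2.b3} and \eqref{2.weak}, $\na Jc_\tau\wto\na c$ in $L^2(0,T;L^3(O))$ for all $O\Subset\Omega$. Thus $\rho_\tau\na Jc_\tau\to\rho\na c$ in $\mathcal D'(Q)$. The drag term converges because $m_\tau(t^+)\wto m(t)$ boundedly for every $t$, and the convective term converges by \eqref{2.conv}. The other terms in \eqref{2.mom} are linear, and we obtain \eqref{1.mom}.

{\em Signal equation.} Equation \eqref{2.c} is linear, and $J\rho_\tau(t^+-\tau)\wto\rho(t)$ boundedly in $L^\gamma(\Omega)$ for every $t>0$. Since $H^1(\Omega)\subset L^{\gamma'}(\Omega)$, we obtain the weak form of \eqref{1.chem}.

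{\em Energy inequality.} We fix $t\in(0,T]$ and use \eqref{2.ei} with $t_k=t^+$, reducing the time integral to $(0,t)$. By \eqref{2.weak} and Rellich's theorem, $Jc_\tau(t^+)\to c(t)$ strongly in $L^3(\Omega)$. Hence $\int_\Omega(\rho_\tau Jc_\tau)(t^+)dx\to\int_\Omega(\rho c)(t)dx$. All other terms on the left-hand side are convex and weakly lower semicontinuous. For the drag term, we use this fact at each time, followed by Fatou's lemma. This gives \eqref{1.ei} and completes the proof. \qed

\begin{remark}[On the condition on $\gamma$]\label{rem.gamma}\rm
The threshold $8/5$ in \cite{HuJu24} arises from estimating $\int_\Omega\rho c\,dx$ by interpolation with $\|c\|_1$. In \eqref{2.coer}, we interpolate with the conserved quantity $\|\rho\|_1$ instead. The condition $\gamma>3/2$ is that of Theorem \ref{thm.fnp}, and it is also used in \eqref{2.exp}, in the treatment of the force, and in Step 3 of Lemma \ref{lem.strong}. We do not claim that it is optimal.
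\end{remark}

\begin{remark}[On the sign of $c$]\rm
The proof does not need $c^0\ge0$. If this condition holds, the test function $\min\{c_k,0\}$ in \eqref{2.c} shows inductively that $c_k\ge0$, and then $c\ge0$.
\end{remark}

\begin{appendix}
\section{Auxiliary results}\label{sec.aux}

The following is the standard existence theorem of Feireisl, Novotn\'y, and Petzeltov\'a \cite{FNP01}. For the version with a bounded force, see \cite[Theorem 7.7]{NoSt04} or \cite[Chapter 7]{Fei04}.

\begin{theorem}[Compressible Navier--Stokes equations]\label{thm.fnp}
Let $O\subset\R^3$ be a bounded smooth domain, $\gamma>3/2$, $\tau>0$, and $f\in L^\infty(O;\R^3)$. Let $0\le\rho_*\in L^\gamma(O)$ and $|m_*|^2/\rho_*\in L^1(O)$. Then there exist
$$
  0\le\rho\in C([0,\tau];L^1(O))\cap L^\infty(0,\tau;L^\gamma(O)),\qquad
  v\in L^2(0,\tau;H_0^1(O;\R^3))
$$
with $m=\rho v\in C_w([0,\tau];L^a(O;\R^3))$ and $(\rho,m)(0)=(\rho_*,m_*)$ that have the following properties. Their zero extensions satisfy \eqref{1.mass} and \eqref{1.ren} in $\mathcal D'(\R^3\times(0,\tau))$, the equation
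$$
  \pa_tm+\diver(m\otimes v)+\na p(\rho)=\mu\Delta v+(\lambda+\mu)\na\diver v+\rho f
$$
holds in $\mathcal D'(O\times(0,\tau))$, and for all $t\in[0,\tau]$,
\begin{equation}\label{a.ei}
  \int_O\Big(\psi(\rho)+\frac{|m|^2}{2\rho}\Big)dx\bigg|_0^t+\int_0^tD(v)d\sigma
  \le\int_0^t\int_Om\cdot f\,dxd\sigma.
\end{equation}
\end{theorem}

Inequality \eqref{a.ei} is usually stated for a.e.\ $t$. It extends to all $t$ by weak lower semicontinuity.

We also use the following classical consequences of the Calder\'on--Zygmund and Sobolev inequalities; see, e.g., \cite[Chapters 7 and 9]{GiTr01}. Let $1<p<\infty$, $1<r<3$, $1/r^*=1/r-1/3$, and $O\Subset\Omega$. For $h$ vanishing outside $\Omega$, $z\in L^{r^*}(\R^3;\R^3)$, and $c\in H^1(\Omega)$,
\begin{align}
  & \|\na\Delta^{-1}h\|_p+\|\na^2\Delta^{-1}h\|_{L^p(\R^3)}\le C\|h\|_p,\qquad
  \|\na\Delta^{-1}h\|_{L^{r^*}(\R^3)}\le C\|h\|_r, \label{a.cz} \\
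  & \|\na z\|_{L^r(\R^3)}\le C\big(\|\diver z\|_{L^r(\R^3)}+\|\curl z\|_{L^r(\R^3)}\big),
  \label{a.dc} \\
  & \|\na c\|_{L^3(O)}\le C(O)\big(\|\Delta c\|_{3/2}+\|c\|_{H^1(\Omega)}\big). \label{a.int}
\end{align}

The next identity is due to DiPerna and Lions. It follows from their commutator lemma \cite[Lemma II.1]{DiLi89} by mollifying the equation in $x$ and multiplying it by the mollified solution.

\begin{lemma}\label{lem.dl}
Let $s\in L^\infty(Q)\cap C_w([0,T];L^2(\Omega))$, $v\in L^2(0,T;H_0^1(\Omega;\R^3))$, and $g\in L^2(Q)$. If their zero extensions satisfy $\pa_ts+\diver(sv)=g$ in $\mathcal D'(\R^3\times(0,T))$, then for all $t\in[0,T]$,
$$
  \|s(t)\|_2^2-\|s(0)\|_2^2=\int_0^t\int_\Omega(2sg-s^2\diver v)dxd\sigma.
$$
\end{lemma}

Finally, we need an elementary variant of \cite[Lemma 5.1]{Lio98}, with $a$ and $r$ as in \eqref{2.exp}.

\begin{lemma}\label{lem.prod}
Let $f_\tau$ be bounded in $L^\infty(0,T;L^a(\Omega))$ with $f_\tau(t)\wto f(t)$ in $L^a(\Omega)$ for every $t$, and let $h_\tau\wto h$ in $L^2(0,T;W^{1,r}(\Omega))$. Then $\int_Q\phi f_\tau h_\tau\,dxdt\to\int_Q\phi fh\,dxdt$ for all $\phi\in C^1(\overline Q)$.
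\end{lemma}

\begin{proof}
The embedding $L^a(\Omega)\hookrightarrow W^{1,r}(\Omega)'$ is compact, so $f_\tau(t)\to f(t)$ strongly in $W^{1,r}(\Omega)'$ for every $t$. By dominated convergence, $f_\tau\to f$ in $L^2(0,T;W^{1,r}(\Omega)')$. We pair this with $\phi h_\tau\wto\phi h$.
\end{proof}

\end{appendix}

\end{document}
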